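\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[]{Ballistic propagation in quantum rotor systems with arbitrary potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A suitable periodic potential makes the propagation velocity of a lattice particle as small as one likes, and in one dimension the weakest disorder stops the particle altogether. We show that interactions can make such a slowdown impossible. We consider the quantum rotor model of interacting bosons on $\Z^d$, $d\geq1$, with unit hopping, repulsion $U$, and an arbitrary potential. For $U$ below an absolute constant, we prove that the Lieb-Robinson velocity is at least $c\sqrt U$, whatever the potential. The estimate is local and holds at every large time, so it also excludes sub-ballistic light cones for every stationary random potential. Furthermore, we bound the zero-temperature Drude weight from below, uniformly in the potential. This establishes, for this model, the predicted survival of superfluid transport under disorder in one dimension. For large $U$, in contrast, non-resonant potentials of period $p$ reduce the velocity to $\mathcal O(1/U^{p-1})$.
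\end{abstract}

\maketitle

\section{Introduction}

An external potential tends to obstruct quantum propagation. For a single particle, a periodic potential leaves the motion \emph{ballistic} \cite{AK,DLY}, while in one dimension an arbitrarily weak random potential causes \emph{localization}. In many-body systems the corresponding information is carried by the light cone of a Lieb-Robinson bound \cite{LR}. In general this cone is linear. For the XY chain in a random field it collapses to a bounded region \cite{HSS}.

Abdul-Rahman, Darras, Fischbacher and Stolz \cite{ADFS} asked whether a periodic potential can make the velocity arbitrarily small. For $\Delta+\mu V$, with $V$ non-degenerate and of period $p$, they obtained a Lieb-Robinson velocity $\mathcal O(1/\mu)$. The sharp order $1/\mu^{p-1}$ was found in \cite{AFFL}, in all dimensions. For interacting systems, slow propagation has been proved in non-resonant \cite{MLL}, quasi-periodic \cite{Sun} and random \cite{DGHP,EK} fields. In the opposite direction, it has long been predicted that interactions can defeat a potential: a superfluid should survive weak disorder, even in one dimension \cite{GS,FWGF}. The rigorous results of this kind that we know concern a staggered potential, where reflection positivity applies \cite{ALSSY}, or a mean-field limit \cite{KMSY}.

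In this work we take up the question of \cite{ADFS} for the quantum rotor model. This is the standard description of a Josephson junction array, and of lattice bosons at large filling \cite{FWGF}. When the repulsion $U$ is small compared with the hopping, the answer is negative.

We have two main results. Thm \ref{thm:main} shows that for \emph{every} potential, in every dimension, commutators of only polynomially small size occur at distance at least $c\sqrt U\,t$, at every large time $t$. Hence no potential produces a small Lieb-Robinson velocity, or the logarithmic light cone associated with many-body localization. Thm \ref{thm:drude} concerns transport inside the cone. It bounds the zero-temperature Drude weight from below by an absolute constant. To our knowledge, these are the first results of either kind that hold for all potentials in an interacting one-dimensional lattice model. Two further results complete the picture. A potential can only increase phase correlations (Thm \ref{thm:corr}), and for large $U$ the slowdown of \cite{ADFS,AFFL} does occur (Thm \ref{thm:slow}).

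The potential is removed by a doubling argument in the tradition of Ginibre \cite{Gin} and Wells \cite{Wells}. Its closest predecessor is the inequality of Regev and Stephens-Davidowitz \cite{RSD}, by which shifting a lattice Gaussian increases its covariance. That work was brought to height functions in \cite{AHPS}, and shifted height functions were treated by another method in \cite{GSe}. The one deep external input is the roughening theorem of Fr\"ohlich and Spencer \cite{FS}. It is a familiar idea that hydrodynamic velocities cannot exceed the Lieb-Robinson velocity, see e.g.\ \cite{Doyon}. To use it, we need an upper bound on the compressibility, which is not available for a given potential. We obtain one by adding a slowly varying potential that does not affect the light cone.

The method requires that the charges range over all integers. We do not obtain the analogous statements for the XXZ chain or the Bose-Hubbard model.

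The paper is organized as follows.

Section \ref{sec:model} contains the model, the results, and our main tool, a doubling formula for the path representation. Section \ref{sec:warm} is a warm-up in which this formula yields Thm \ref{thm:corr}. We bound the Drude weight in Section \ref{sec:drude} and deduce the velocity bound in Section \ref{sec:LR}. Section \ref{sec:slow} treats large $U$. Appendix \ref{sec:app} collects general facts on light cones.

\section{Model, main results, and the path representation}\label{sec:model}

\subsection{Model and main results}
Let $\Lambda$ be a box in $\Z^d$ or a torus $\Lambda_L=(\Z/L\Z)^d$. We write $\cE$ for its set of edges and $|x-y|$ for the graph distance. Each site carries the space $L^2(\R/2\pi\Z)$, with phase $\theta_x$ and integer-valued charge $n_x=-i\partial/\partial\theta_x$. For $U>0$ and a real potential $V$, let
\begin{equation}\label{model}
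H_V=-\sum_{\{x,y\}\in\cE}\cos(\theta_x-\theta_y)+\sum_{x\in\Lambda}\Big(\frac U2n_x^2+V_xn_x\Big).
\end{equation}
The unitary $e^{i\theta_x}$ raises $n_x$ by one, so only the \emph{offset charges} $V_x/U$ modulo $1$ matter. This is why no bound on $V$ is needed below. The offsets themselves cannot be transformed away.

Let $\tau_t(A)=e^{itH_V}Ae^{-itH_V}$. For local $A$ this converges in norm as $\Lambda\uparrow\Z^d$ \cite{NRSS}. In finite or infinite volume, put
\[
\cC_t(x,y)=\sup\big\{\|[\tau_t(A),B]\|:\ A\text{ acts at }x,\ B\text{ acts at }y,\ \|A\|,\|B\|\leq1\big\}.
\]
The \emph{Lieb-Robinson velocity} $v_{LR}$ is the infimum of all $v$ for which there are $C,\eta>0$ with
\begin{equation}\label{LR}
\cC_t(x,y)\leq Ce^{-\eta(|x-y|-v|t|)}\quad\text{for all }x,y\in\Z^d,\ t\in\R.
\end{equation}

\begin{thm}\label{thm:main}
There are absolute constants $U_0,c>0$ with the following property. Let $d\geq1$, $0<U\leq U_0$ and $v_*=c\sqrt U$. Then there are $M$ and $t_0$, depending only on $d$ and $U$, such that for every $V:\Z^d\to\R$ and every $t\geq t_0$ there are sites $x,y$ with
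\begin{equation}\label{eq:main}
|x|,|y|\leq t^M,\qquad|x-y|\geq v_*t,\qquad\cC_t(x,y)\geq t^{-M}.
\end{equation}
In particular, $v_{LR}\geq c\sqrt U$ for every potential.
\end{thm}

We note that $\sqrt U$ is the speed of sound in the harmonic approximation of \eqref{model}. The bound on $|x|$ and $|y|$ shows that the propagation is not due to remote exceptional regions. Indeed, if $V$ is any stationary random field, then summing \eqref{eq:main} over $x,y$ and taking expectations gives
\[
\sum_{|y|\geq v_*t}\mathbb E\,\cC_t(0,y)\geq3^{-d}\,t^{-(d+1)M}\quad\text{for all }t\geq t_0.
\]
Thus \eqref{LR} with $v<v_*$ also fails in expectation.

Our second main result concerns charge transport. Let $\langle\cdot\rangle_V$ be the Gibbs state on $\Lambda_L$ at inverse temperature $\beta$. Up to a sign, the current through the edge $(x,x+e_1)$ is $j_x=\sin(\theta_{x+e_1}-\theta_x)$. Let $j=\sum_xj_x$, and let $\kappa\leq1$ be the average over $x$ of $\langle\cos(\theta_{x+e_1}-\theta_x)\rangle_V$. For $\Omega\in\frac{2\pi}\beta\Z$, the Kubo response function is
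\[
\Pi_V(\Omega)=\kappa-\frac1{|\Lambda|}\int_0^\beta e^{i\Omega u}\big\langle e^{uH_V}je^{-uH_V}j\big\rangle_V\,du.
\]
Its limit as $L,\beta\to\infty$, followed by $\Omega\downarrow0$, is the zero-temperature \emph{Drude weight} \cite{SWZ}.

\begin{thm}\label{thm:drude}
There are absolute constants $U_0,T,D>0$ with the following property. Let $d\geq1$, $0<U\leq U_0$, let $L\geq4$ be even and $\beta=LT$. Then for every potential on $\Lambda_L$,
\[
\Pi_V(\Omega)\geq D-T^2\Omega^2\quad\text{for all }\Omega\in\tfrac{2\pi}\beta\Z\text{ with }0<\Omega<\pi/T.
\]
\end{thm}

The mechanism behind both theorems is most visible in the following inequality.

\begin{thm}\label{thm:corr}
For all $\Lambda$, $U$, $\beta$, $V$ and all $x,y\in\Lambda$,
\[
\langle\cos(\theta_x-\theta_y)\rangle_V\geq\langle\cos(\theta_x-\theta_y)\rangle_0.
\]
\end{thm}

Hence the long-range order of the ground state, known for $V=0$, $d\geq2$ and small $U$ \cite{WPS}, persists in every potential. Finally, the situation is reversed when $U$ is large.

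\begin{thm}\label{thm:slow}
Let $a:\Z^d\to\R$ have period $p\geq2$ in each coordinate. Assume that $1$ and the $p^d$ values of $a$ are linearly independent over $\mathbb Q$, and let $V=Ua$. Then there is $C=C(a)$ such that $v_{LR}\leq C/U^{p-1}$ for all large $U$.
\end{thm}

\subsection{Paths and the doubling formula}\label{sec:paths}
Orient the edges in the positive coordinate directions. A \emph{path} $\omega$ consists of initial charges $n(0)\in\Z^\Lambda$ and, for each edge $e$, a finitely supported integer-valued measure $\cJ_e$ on $(0,\beta)$. An atom of mass $m$ at time $u$ moves $m$ units of charge along $e$. This defines $n(u)$ for $u\in[0,\beta]$. Paths form an abelian group $\cP$ under addition. Put
\[
\partial\omega=n(\beta)-n(0),\qquad Q(\omega)=\frac U2\sum_x\int_0^\beta n_x(u)^2du,\qquad B_V(\omega)=\sum_xV_x\int_0^\beta n_x(u)\,du.
\]
Let $\nu$ be the following measure on $\cP$. It is counting measure in $n(0)$, and the $\cJ_e$ are independent Poisson processes of rate one whose atoms carry independent uniform signs. The Dyson series in the charge basis gives, for $m\in\Z^\Lambda$,
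\begin{equation}\label{FK}
\Tr\big(e^{-im\cdot\theta}e^{-\beta H_V}\big)=e^{\beta|\cE|}Z_V(m),\qquad Z_V(m)=\int_{\{\partial\omega=m\}}e^{-Q-B_V}d\nu.
\end{equation}
The sum of $e^{-Q-B_V}$ over $n(0)$ is bounded uniformly in the jumps. So this integral, and those below, converge absolutely.

Let $\cT$ be a Poisson process of rate two on $\cE\times(0,\beta)$. Denote by $\cP_\cT$ the countable set of paths that have an atom of mass $\pm1$ at each point of $\cT$, and no other atoms.

\begin{lem}\label{lem:double}
For non-negative or integrable $G$,
\[
\iint G(\omega+\omega',\omega-\omega')\,d\nu(\omega)\,d\nu(\omega')=\mathbb E_\cT\ 4^{-|\cT|}\sum_{\sigma,\sigma'\in\cP_\cT:\ \sigma-\sigma'\in2\cP}G(\sigma,\sigma').
\]
\end{lem}

\begin{proof}
The atoms of $\omega$ and $\omega'$ together form a copy of $\cT$. Given $\cT$, the pairs of masses at its points are independent and uniform on $\{(\pm1,0),(0,\pm1)\}$. Taking sum and difference maps this set bijectively onto $\{\pm1\}^2$. It also maps the pairs of initial charges bijectively onto the pairs that agree modulo $2$.
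\end{proof}

For $\sigma=\omega+\omega'$ and $\sigma'=\omega-\omega'$, the parallelogram law gives
\begin{equation}\label{para}
(Q+B_V)(\omega)+Q(\omega')=\tfrac12(Q+B_V)(\sigma)+\tfrac12(Q+B_V)(\sigma').
\end{equation}
The point is that the right side is symmetric in $\sigma,\sigma'$, although only $\omega$ feels the potential.

We also need response functions at non-zero wave number. Let $\Lambda=\Lambda_L$, and let $\E_V$ be the expectation in the probability measure proportional to $e^{-Q-B_V}\nu$ on $\{\partial\omega=0\}$. This measure is invariant under rotations of the time circle. Write $\cJ_x=\cJ_{(x,x+e_1)}$. For $k\in\frac{2\pi}L\Z$, let $\sum_\phi$ denote the sum over the two functions $\phi(x)=\cos(kx_1)$ and $\phi(x)=\sin(kx_1)$. Put $j_\phi=\sum_x\phi(x)j_x$. Then
\begin{equation}\label{Pi}
\begin{aligned}
\Pi_V(k,\Omega)&:=\frac1{\beta|\Lambda|}\sum_\phi\E_V\Big|\sum_x\phi(x)\int e^{i\Omega u}\cJ_x(du)\Big|^2\\
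&\phantom{:}=\kappa-\frac1{|\Lambda|}\sum_\phi\int_0^\beta e^{i\Omega u}\big\langle e^{uH_V}j_\phi e^{-uH_V}j_\phi\big\rangle_V\,du.
\end{aligned}
\end{equation}
To see this, expand the square. A jump paired with itself contributes $\kappa$. Each of two distinct jumps, weighted by its sign, inserts the operator $ij_x$ in the Dyson series. In particular, $\Pi_V(0,\Omega)=\Pi_V(\Omega)$.

Let $E_a$ be the eigenvalues of $H_V$ and $p_a$ their Gibbs weights. Define the positive even measure
\begin{equation}\label{mk}
m_k=\frac1{|\Lambda|}\sum_\phi\sum_{E_a\neq E_b}\frac{p_a-p_b}{E_b-E_a}\,|\langle a|j_\phi|b\rangle|^2\,\delta_{E_b-E_a}.
\end{equation}
Evaluating the integral in \eqref{Pi} gives
\begin{equation}\label{spec}
\Pi_V(k,\Omega)=\kappa-\int\frac{E^2}{E^2+\Omega^2}\,dm_k(E)\quad(\Omega\neq0),\qquad\Pi_V(k,0)\leq\kappa-m_k(\R).
\end{equation}
Since $\Pi_V\geq0$ by definition, we conclude that
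\begin{equation}\label{sumrule}
m_k(\R)\leq1,\qquad0\leq\Pi_V(k,\Omega)\leq1.
\end{equation}

\section{Warm-up: phase correlations}\label{sec:warm}

We first show the doubling formula at work in its simplest application.

\begin{proof}[Proof of Thm \ref{thm:corr}]
For $m\in\Z^\Lambda$ and $\epsilon\in(\Z/2\Z)^\Lambda$, let
\[
z_m(\cT,\epsilon)=2^{-|\cT|}\sum_\sigma e^{-(Q+B_V)(\sigma)/2},
\]
where $\sigma$ runs over the paths in $\cP_\cT$ with $\partial\sigma=m$ and initial parities $\epsilon$. Use the inner product given by $\mathbb E_\cT\sum_\epsilon$. By Lemma \ref{lem:double} and \eqref{para},
\[
Z_V(m)Z_0(m')=\langle z_{m+m'},z_{m-m'}\rangle.
\]
In particular, $\|z_m\|^2=Z_V(m)Z_0(0)$. Since $e^{-\beta H_V}$ is a symmetric matrix in the charge basis, we have $Z_V(-m)=Z_V(m)$. Hence
\[
Z_V(0)Z_0(m)=\langle z_m,z_{-m}\rangle\leq\|z_m\|\,\|z_{-m}\|=Z_V(m)Z_0(0).
\]
Take $m=\delta_x-\delta_y$ and use \eqref{FK}.
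\end{proof}

\section{The Drude weight for general potential}\label{sec:drude}

This section contains the proof of Thm \ref{thm:drude}. We compare the rotor model, in two steps, with the integer-valued Gaussian field in two dimensions. For that field we use the theorem of Fr\"ohlich and Spencer \cite{FS} in the following form. It is the second-order term of the exponential moment bound in \cite[Thm 1.1]{KP}.

\begin{thm}\label{thm:FS}
There are $b,c_0>0$ such that the following holds for all even $L\geq4$. Let $h:(\Z/L\Z)^2\to\Z$, with $h(0)=0$, be distributed with weight $\prod_e\gamma(\nabla_eh)$, where $\gamma(m)=e^{-bm^2/2}$. Then for every $f$ with zero sum,
\[
\E\,|\langle f,h\rangle|^2\geq c_0\langle f,(-\Delta)^{-1}f\rangle,
\]
where $-\Delta\geq0$ is the graph Laplacian.
\end{thm}

The first step removes the potential, and allows us to stiffen the model at the same time.

\begin{lem}\label{lem:compare}
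Let $\cL$ be a measurable subgroup of $\{\partial\omega=0\}$ with $\nu(\cL)>0$, and let $Q'\geq Q$ be a quadratic form on $\cL$. Let $\E'$ be the expectation in the probability measure proportional to $e^{-Q'}\nu$ on $\cL$. If $Y=\sum_e\int f_e\,d\cJ_e$ with bounded functions $f_e$, then
\[
\E_V|Y|^2\geq\E'|Y|^2\quad\text{for every }V.
\]
\end{lem}

\begin{proof}
We may assume that $Y$ is real. Give $\omega$ and $\omega'$ the weights belonging to $\E_V$ and $\E'$, respectively. By \eqref{para}, the product of these weights equals
\[
F(\sigma)F(\sigma')\,\Phi(\sigma-\sigma'),\qquad F=1_{\{\partial\sigma=0\}}\,e^{-(Q+B_V)/2}.
\]
Here $\Phi(2\omega')=e^{-(Q'-Q)(\omega')}$ for $\omega'\in\cL$, and $\Phi=0$ outside $2\cL$. The function $\Phi$ is a Gaussian on a subgroup, extended by zero, so it is positive definite on $\cP$. Moreover,
\[
Y(\omega)^2-Y(\omega')^2=Y(\sigma)Y(\sigma').
\]
By Lemma \ref{lem:double}, $\E_VY^2-\E'Y^2$ is therefore a positive multiple of
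\[
\mathbb E_\cT\ 4^{-|\cT|}\sum_{\sigma,\sigma'\in\cP_\cT}(FY)(\sigma)\,\Phi(\sigma-\sigma')\,(FY)(\sigma')\geq0.\qedhere
\]
\end{proof}

The second step passes from continuous time to a lattice. Let $\xi$ be the simple random walk on $\Z$ with total jump rate one, started at $0$. For $T>0$ put
\begin{equation}\label{def:w}
w(m)=\mathbb E\Big[e^{-4U\int_0^T\xi(u)^2du};\ \xi(T)=m\Big].
\end{equation}
To a function $w$ on $\Z$ we associate the kernel
\[
K_w(s,s')=w\Big(\frac{s+s'}2\Big)\gamma\Big(\frac{s-s'}2\Big)\quad\text{if }s\equiv s'\bmod2,\qquad K_w(s,s')=0\quad\text{otherwise}.
\]

\begin{lem}\label{lem:kernel}
There is an absolute constant $T$ such that, for $U\leq T^{-2}$ and $w$ as in \eqref{def:w}, the kernel $K_w$ is positive semi-definite.
\end{lem}

\begin{proof}
The function $w$ is positive and even. It is also log-concave. Indeed, the law of $\xi(u)$ is the convolution of a Poisson law with its reflection. Log-concavity is preserved by convolutions and products, hence by the Trotter formula for \eqref{def:w}.

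Let $\rho=w(1)/w(0)\leq1$. Then $w(m)\leq w(0)\rho^{|m|}$, while $\sum_mw(m)\geq e^{-2UT^2}\geq e^{-2}$ by Jensen's inequality. Thus
\[
1-\rho\leq2e^2w(0)\leq2e^2\,\mathbb P(\xi(T)=0),
\]
which tends to zero as $T\to\infty$.

Next, apply the argument of Section \ref{sec:warm} to two copies of $\xi$. It gives $w(m)w(m')=\langle z_{m+m'},z_{m-m'}\rangle$, where now $z_m(\cT)$ is $2^{-|\cT|}$ times the sum of $e^{-2U\int\sigma^2}$ over the walks $\sigma$ from $0$ to $m$ with jump times $\cT$. By Cauchy-Schwarz,
\[
w(m)w(1)\leq\|z_{m+1}\|\,\|z_{m-1}\|=w(0)\sqrt{w(m+1)w(m-1)}.
\]
So the second differences of $\log w$ lie in $[2\log\rho,0]$. Summing them gives
\[
1\leq\frac{w(m)}{\sqrt{w(m+l)w(m-l)}}\leq\rho^{-l^2}\quad\text{for all }m,l\in\Z.
\]

On each parity class, the matrix $K_w(s,s')/\sqrt{w(s)w(s')}$ therefore differs from the Toeplitz matrix $\gamma((s-s')/2)$ by an operator of norm at most $\sum_l\gamma(l)(\rho^{-l^2}-1)$. This sum tends to zero as $\rho\to1$. By Poisson summation the symbol of the Toeplitz matrix is strictly positive, with a minimum that depends only on $b$. The claim follows for large $T$.
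\end{proof}

\begin{proof}[Proof of Thm \ref{thm:drude}]
Take $T$ from Lemma \ref{lem:kernel}, and put $U_0=\min\{T^{-2},b/(2T)\}$ and $D=c_0/T$. For $u\in[0,\beta)$ let $\bar u=T\lfloor u/T\rfloor$, and consider
\[
Y=\sum_x\int e^{i\Omega\bar u}\cJ_x(du).
\]
Expand $e^{i\Omega\bar u}$ in a Fourier series on $[0,\beta]$. The coefficient of $e^{i\Omega u}$ has modulus at most one. The squared moduli of the others sum to at most $T^2\Omega^2$, since $|e^{i\Omega\bar u}-e^{i\Omega u}|\leq T\Omega$. Different frequencies are orthogonal under $\E_V$, so \eqref{sumrule} yields
\begin{equation}\label{coarse}
\frac{\E_V|Y|^2}{\beta|\Lambda|}\leq\Pi_V(\Omega)+T^2\Omega^2.
\end{equation}

Split $\Lambda_L$ into $L^{d-1}$ rings parallel to $e_1$. Let $\cL$ be the group of paths for which no jumps occur between rings, each ring has total charge zero, and each $\cJ_x$ has total mass zero. On each ring, such a path is described by integer heights $h_x(u)$ with
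\[
n_x=h_{x-e_1}-h_x,\qquad dh_x=\cJ_x,\qquad h_x(\beta)=h_x(0).
\]
The heights are unique once we set one of them to zero at time $0$. With $\xi_x(u)=h_x(u)-h_x(\bar u)$ we have $n_x(u)^2\leq2n_x(\bar u)^2+4\xi_{x-e_1}(u)^2+4\xi_x(u)^2$. Hence
\[
Q\leq Q':=UT\sum_x\sum_{q=0}^{L-1}n_x(qT)^2+4U\sum_x\int_0^\beta\xi_x(u)^2du.
\]
By Lemma \ref{lem:compare}, $\E_V|Y|^2\geq\E'|Y|^2$.

Under $\E'$ the rings are independent and symmetric under $h\to-h$. On one ring, integrate out the increments $\xi_x$ within each time slot. The heights $h(x,q)=h_x(qT)$ then form a field on $(\Z/L\Z)^2$ with weight $\prod_ew_e(\nabla_eh)$. Here $w_e=w$ on time-like edges and $w_e(m)=e^{-UTm^2}$ on space-like edges. All kernels $K_{w_e}$ are positive semi-definite. For time-like edges this is Lemma \ref{lem:kernel}. For space-like edges it holds because $UT\leq b/2$ and, on each parity class,
\[
K_{w_e}(s,s')=e^{-UT(s^2+s'^2)/2}\,e^{-(b/2-UT)(s-s')^2/4}.
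\]

Let $h'$ be an independent copy of the field in Thm \ref{thm:FS}. In the variables $\sigma=h+h'$ and $\sigma'=h-h'$, which vanish at the origin, the joint weight is $\prod_eK_{w_e}(\nabla_e\sigma,\nabla_e\sigma')$. By the Schur product theorem this is a positive semi-definite kernel. Therefore, for real $f$,
\[
\E\langle f,h\rangle^2-\E\langle f,h'\rangle^2=\E\big[\langle f,\sigma\rangle\langle f,\sigma'\rangle\big]\geq0.
\]
So the bound of Thm \ref{thm:FS} holds for $h$ as well, for real and hence for complex $f$.

The contribution of one ring to $Y$ is $\sum_{x,q}(e^{-i\Omega T}-1)e^{i\Omega Tq}h(x,q)$. The coefficient function is an eigenfunction of $-\Delta$ with eigenvalue $|e^{-i\Omega T}-1|^2$, so $\langle f,(-\Delta)^{-1}f\rangle=L^2$. Summing over the rings gives
\[
\E'|Y|^2\geq c_0L^{d+1}=D\beta|\Lambda|.
\]
Together with \eqref{coarse}, this proves the theorem.
\end{proof}

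\section{The Lieb-Robinson velocity}\label{sec:LR}

We now prove Thm \ref{thm:main}. The idea is to compare $\Pi_V(0,\Omega)$ with $\Pi_V(k,\Omega)$. The first is large by Thm \ref{thm:drude}. The second is small if $\Omega/k$ is small and the compressibility is bounded. A narrow light cone, however, would force the two to be close.

Throughout, $U\leq U_0$, $\beta=LT$ with $L$ even, and $C$ denotes constants that depend only on $d$ and $U$. With $N_\phi(u)=\sum_x\phi(x)n_x(u)$, the \emph{compressibility} at wave number $k$ is
\[
\chi_V(k)=\frac1{\beta|\Lambda|}\sum_\phi\Var_V\Big(\int_0^\beta N_\phi(u)\,du\Big).
\]

\begin{lem}\label{lem:response}
Let $\Omega>0$. Then
\begin{align}
4\sin^2(k/2)\,\Pi_V(k,\Omega)&\leq\Omega^2\chi_V(k),\label{cont}\\
\Pi_V(0,\Omega)-\Pi_V(k,\Omega)&=\Omega\int_0^\infty e^{-\Omega s}\big(R_s(k)-R_s(0)\big)\,ds,\label{laplace}
\end{align}
where
\begin{equation}\label{R}
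R_s(k)=\frac1{|\Lambda|}\sum_{x,y}\cos\big(k(x_1-y_1)\big)\int_0^si\big\langle[\tau_{s'}(j_x),j_y]\big\rangle_V\,ds'.
\end{equation}
Moreover, $0\leq R_s(k)\leq2$ for all $s$ and all $k\in\frac{2\pi}L\Z$.
\end{lem}

\begin{proof}
A jump from $x$ to $x+e_1$ changes $\sum_xe^{\pm ikx_1}n_x$ by $(e^{\pm ik}-1)e^{\pm ikx_1}$, and jumps in other directions leave it unchanged. Integrate by parts in $u$ and average over the two signs. This shows that the left side of \eqref{cont} equals
\[
\frac{\Omega^2}{\beta|\Lambda|}\sum_\phi\E_V\Big|\int_0^\beta e^{i\Omega u}N_\phi(u)\,du\Big|^2.
\]
The covariance of $N_\phi(u)$ and $N_\phi(0)$ is non-negative, being proportional to $\Tr(e^{-(\beta-u)H_V}Ae^{-uH_V}A)$ with $A$ self-adjoint. So its Fourier coefficients are bounded by the zeroth one, which gives \eqref{cont}.

Expanding the commutator in eigenvectors and using \eqref{mk}, we find $R_s(k)=\int(1-\cos Es)\,dm_k(E)$. The remaining claims follow from \eqref{spec} and \eqref{sumrule}.
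\end{proof}

We have no bound on $\chi_V(k)$ for a given $V$. The next lemma supplies one after a slowly varying change of the potential.

\begin{lem}\label{lem:chi}
Let $\beta U\geq1$. For every $V$ on $\Lambda_L$ and every $k\in\frac{2\pi}L\Z$ there is $a\in\R^2$, with $|a|\leq C$, such that $g_x=a_1\cos(kx_1)+a_2\sin(kx_1)$ satisfies $\chi_{V+g}(k)\leq2/U$.
\end{lem}

\begin{proof}
Consider the smooth function
\[
F(a)=\frac1{\beta|\Lambda|}\log\Tr e^{-\beta H_{V+g}}-\frac1{2U|\Lambda|}\sum_x(V_x+g_x)^2.
\]
By \eqref{FK}, its Laplacian is $\chi_{V+g}(k)-1/U$. The hopping term has norm at most $d|\Lambda|$, and
\[
e^{-\beta U/8}\leq\sum_{n\in\Z}e^{-\beta U(n+\alpha)^2/2}\leq4\quad\text{for all }\alpha\in\R.
\]
Completing the square in \eqref{model} thus shows that $|F|\leq d+2U$. Consequently $F(a)-|a|^2/(4U)$ attains its maximum at a point with $|a|^2\leq8U(d+2U)$. At that point the Laplacian of $F$ is at most $1/U$.
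\end{proof}

Put $v_1=D\sqrt U/16$. We measure the part of the response that lies outside the cone of velocity $v_1$ by
\[
\varepsilon(s)=\frac1{|\Lambda|}\sum_{|x-y|>v_1s}\int_0^s\big\|[\tau_{s'}(j_x),j_y]\big\|\,ds'.
\]

\begin{prop}\label{prop:leak}
There is $\delta=\delta(U)>0$ with the following property. Let $N\geq1/\delta$ be an integer, $k=2\pi/N$, and let $L\geq N/\delta^2$ be an even multiple of $N$. If a potential $W$ on $\Lambda_L$ satisfies $\chi_W(k)\leq2/U$, then its dynamics satisfies $\varepsilon(s)\geq\delta$ for some $s\in[\delta N,N/\delta]$.
\end{prop}

\begin{proof}
For small $\delta$ we can choose $\Omega\in\frac{2\pi}\beta\Z$, $\Omega>0$, with $DU/32\leq\Omega^2/k^2\leq DU/16$. Thm \ref{thm:drude} gives $\Pi_W(0,\Omega)\geq7D/8$, and \eqref{cont} gives $\Pi_W(k,\Omega)\leq D/4$. Hence
\begin{equation}\label{gap}
\Pi_W(0,\Omega)-\Pi_W(k,\Omega)\geq5D/8.
\end{equation}

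Suppose that $\varepsilon(s)<\delta$ on $[\delta N,N/\delta]$, and fix such an $s$. The terms of \eqref{R} with $|x-y|\leq v_1s$ form an even trigonometric polynomial $P$ of degree at most $v_1s$. On the grid $\frac{2\pi}L\Z$ we have $|P-R_s|\leq\delta$, and so $|P-1|\leq1+\delta$. Bernstein's inequality states that $\|P'\|_\infty\leq v_1s\|P-1\|_\infty$. Since $\pi v_1s/L\leq\pi v_1\delta$ is small, it follows that $\|P-1\|_\infty\leq2$. Applying the inequality twice gives $\|P''\|_\infty\leq2(v_1s)^2$. As $P'(0)=0$, we obtain
\[
R_s(k)-R_s(0)\leq(kv_1s)^2+2\delta.
\]
For all other $s$ we use $R_s(k)-R_s(0)\leq2$. By \eqref{laplace}, the left side of \eqref{gap} is at most
\[
\frac{2k^2v_1^2}{\Omega^2}+2\delta+2\Omega N\delta+2e^{-\Omega N/\delta}.
\]
The first term is at most $D/4$. The product $\Omega N$ lies between two positive multiples of $\sqrt{DU}$, so the other terms total at most $D/4$ for small $\delta$. This contradicts \eqref{gap}.
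\end{proof}

\begin{proof}[Proof of Thm \ref{thm:main}]
Put $v_*=v_1/3$. Let $v_0$ be as in \eqref{apriori}, and let $M_0$ be the exponent of Lemma \ref{lem:iterate} for $v=v_*$. For large $t$ define
\[
N=\lceil t^{M_0+d+3}\rceil,\qquad L=2N^{d+4},\qquad k=2\pi/N.
\]
Fix $M\geq M_0$ such that $dL\leq t^M$ for all large $t$. Below, ``large'' depends only on $d$ and $U$.

Suppose that no pair of sites satisfies \eqref{eq:main}. Identify $\Lambda_L$ with the box $\{1,\ldots,L\}^d$ and restrict $V$ to it. The \emph{depth} of a site is its distance in $\Z^d$ from the complement of this box. Let $W=V+g$, with $g$ from Lemma \ref{lem:chi}. Then $\chi_W(k)\leq2/U$, and $|g_x-g_y|\leq C/N$ on all edges.

From now on, $\cC$ and $\tau$ refer to $H_W$ on the torus. Let $y$ have depth at least $3v_0t$. By our assumption and Lemma \ref{lem:change},
\[
\cC_t(z,y)\leq t^{-M}+Ce^{-t}+Ct^{d+2}/N\leq2t^{-M_0}\quad\text{whenever }|z-y|\geq v_*t.
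\]
Thus Lemma \ref{lem:iterate}, with $\ell=2v_0N/\delta$, applies at every $x$ of depth at least $\ell+3v_0t$. For these $x$,
\[
\cC_s(x,y)\leq t^Ce^{-\eta(|x-y|-2v_*s)}\quad\text{for all }y\text{ and }0\leq s\leq N/\delta,\qquad\eta=\frac{(d+1)\log t}{v_*t}.
\]

We now bound $\varepsilon(s)$ for $s\in[\delta N,N/\delta]$. By two applications of \eqref{local}, $\|[\tau_{s'}(j_x),j_y]\|$ is at most $16$ times the sum of $\cC_{s'}(x',y')$ over $x'\in\{x,x+e_1\}$ and $y'\in\{y,y+e_1\}$. Since $v_1=3v_*$, the sites $x$ of depth at least $\ell+3v_0t+1$ contribute at most
\[
N^Ce^{-\eta v_*s/2}\leq N^Ce^{-\delta\sqrt N}.
\]
The remaining sites are a fraction at most $CN/L$ of the torus. By \eqref{apriori}, for each of them the sum over $y$ is at most $CN^{d+1}$. Altogether,
\[
\varepsilon(s)\leq N^Ce^{-\delta\sqrt N}+CN^{d+2}/L<\delta
\]
for large $t$. This contradicts Proposition \ref{prop:leak} and proves \eqref{eq:main}, with $c=D/48$.

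Finally, \eqref{LR} with $v<v_*$ would make $\cC_t(x,y)$ exponentially small in $t$ for all $|x-y|\geq v_*t$. Hence $v_{LR}\geq v_*$.
\end{proof}

\section{Slow propagation for large $U$}\label{sec:slow}

This section uses a finite Schrieffer-Wolff transformation, as is standard for non-resonant systems, see e.g.\ \cite{MLL}.

\begin{proof}[Proof of Thm \ref{thm:slow}]
We work in a finite box, and all constants are independent of it. With $\lambda=1/U$, write $H_V=U(H_0+\lambda W)$, where $H_0=\sum_x(n_x^2/2+a_xn_x)$ and $W$ is the hopping term.

A \emph{monomial of order $r$} is an operator $A=e^{im\cdot\theta}f(n)$, with $f$ bounded and $\sum_xm_x=0$, that is supported on a connected set of at most $r+1$ sites. Thus $W$ is a sum of monomials of order one. The commutator of monomials of orders $r$ and $r'$ is zero or a monomial of order $r+r'$. Furthermore,
\[
[H_0,A]=A\,\Big(m\cdot n+\tfrac12\sum_xm_x^2+m\cdot a\Big),
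\]
and the last factor takes values in $\Z+m\cdot a$. If $r<p$, the sites in the support of $A$ have distinct residues modulo $p$. If also $m\neq0$, then $\dist(m\cdot a,\Z)>0$ by assumption. So there is a monomial $A'$ of order $r$ with $[H_0,A']=A$ and $\|A'\|\leq C\|A\|$. Only finitely many values of $m\cdot a$ occur below.

We construct $S=\sum_{r=1}^{p-1}\lambda^rS_r$, where $S_r$ is an anti-self-adjoint sum of monomials of order $r$. In the expansion
\[
e^S(H_0+\lambda W)e^{-S}=H_0+\sum_{q\geq0}\operatorname{ad}_S^q\Big(\frac{\lambda W}{q!}+\frac{[S,H_0]}{(q+1)!}\Big),
\]
the coefficient of $\lambda^r$ is $[S_r,H_0]$ plus a self-adjoint sum of monomials of order $r$ determined by $S_1,\ldots,S_{r-1}$. We choose $S_r$ to cancel the monomials with $m\neq0$.

Applied to a monomial of bounded order, $\operatorname{ad}_S^q$ produces terms on at most $C(q+1)$ sites, and multiplies the total norm by at most $q!\,(C\lambda)^q$. For small $\lambda$ it follows that
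\[
e^S(H_0+\lambda W)e^{-S}=H_0+H_1+\sum_XR_X,\qquad\sup_x\sum_{X\ni x}e^{2|X|}\|R_X\|\leq C\lambda^p.
\]
Here $H_1$ is a finite-range interaction that is diagonal in the charges, and the sets $X$ are connected.

The terms of $H_0+H_1$ commute, so their dynamics enlarges supports by a bounded distance, uniformly in time. In the interaction picture, the Lieb-Robinson bound for time-dependent interactions \cite[Thm 3.1]{NSY} therefore gives exponential decay outside a cone of velocity $C\lambda^p$. Conjugation by $e^{\pm S}$ maps a single-site observable to a sum over $q$ of terms of radius $Cq$ and relative norm $(C\lambda)^q$. This changes only the constants $C,\eta$ in \eqref{LR}. Restoring the factor $U$ gives $v_{LR}\leq CU\lambda^p$.
\end{proof}

\appendix
\section{A light cone from a single time}\label{sec:app}

We use two known facts. The first is the Lieb-Robinson bound in the presence of unbounded on-site terms \cite{NRSS,NSY}. There are $C$ and $v_0\geq1$, depending only on $d$, such that
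\begin{equation}\label{apriori}
\|[\tau_t(A),B]\|\leq C|X|\,\|A\|\,\|B\|\,e^{v_0|t|-\dist(X,Y)}
\end{equation}
for $A,B$ supported in $X,Y$. This holds on boxes, tori and $\Z^d$, for all $U$ and $V$.

For the second, fix a normal state at each site and let $\mathsf P_z$ be the partial expectation over the site $z$. Put $c_z(O)=\sup\|[O,B]\|$, where $B$ acts at $z$ and $\|B\|\leq1$. Then $\|O-\mathsf P_zO\|\leq2c_z(O)$ by \cite[Prop.\ 2.2]{NSW}. The maps $\mathsf P_z$ are commuting contractions. With $\mathsf P_Y=\prod_{z\in Y}\mathsf P_z$ and $B$ supported in $Y$, this gives
\begin{equation}\label{local}
\|O-\mathsf P_YO\|\leq2\sum_{z\in Y}c_z(O),\qquad\|[O,B]\|\leq4\|B\|\sum_{z\in Y}c_z(O).
\end{equation}

\begin{lem}\label{lem:change}
Let $t\geq1$.
\begin{itemize}
\item[(a)] If $|g_x-g_y|\leq\epsilon$ on all edges, then replacing $V$ by $V+g$ changes each $\cC_t(x,y)$ by at most $C\epsilon t^{d+2}$.
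\item[(b)] Let $y$ be at distance at least $3v_0t$ from the complement of the box $\{1,\ldots,L\}^d$, and let $z$ be in the box. Then the values of $\cC_t(z,y)$ on $\Lambda_L$ and on $\Z^d$ differ by at most $Ce^{-t}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Pass to the interaction picture with respect to $\sum_xg_xn_x$. This rotates single-site observables, which does not affect $\cC_t$. It also replaces each hopping term at time $s$ by $\cos(\theta_x-\theta_y+s(g_x-g_y))$, a change of norm at most $\epsilon t$. Apply Duhamel's formula. By \eqref{apriori}, the sum over edges costs a factor $Ct^d$.

(b) Let $B$ act at $y$. By Duhamel's formula and \eqref{apriori}, both versions of $\tau_{-t}(B)$ are within $Ct^de^{-2v_0t}\|B\|$ of the evolution in the box with free boundary.
\end{proof}

\begin{lem}\label{lem:iterate}
Let $v>0$ and $M_0=2d+2v_0(d+1)/v$. For all large $t$, depending only on $d$ and $v$, the following holds on any torus. Fix $x$ and $\ell>0$, and assume that
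\[
\cC_t(z,y)\leq2t^{-M_0}\quad\text{whenever }|y-x|\leq\ell\text{ and }|z-y|\geq vt.
\]
Then, with $\eta=(d+1)\log t/(vt)$ and $C=C(d)$,
\[
\cC_s(x,y)\leq Ce^{\eta v_0t}\,e^{-\eta(|x-y|-2vs)}\quad\text{for all }y\text{ and }0\leq s\leq\ell/(2v_0).
\]
\end{lem}

\begin{proof}
We may assume that $\eta\leq1/4$. If $s\leq t$, or if $|x-y|>\ell$, the claim follows from \eqref{apriori} and the trivial bound $\cC_s\leq2$. It remains to pass from $s$ to $s+t$ when $|x-y|\leq\ell$.

Let $A$ and $B$ act at $x$ and $y$, with norm at most one. Put $O=\tau_s(A)$ and $B'=\tau_{-t}(B)$, so that $\|[\tau_{s+t}(A),B]\|=\|[O,B']\|$. By induction, $c_z(O)\leq\alpha e^{-\eta|x-z|}$ for all $z$, where $\alpha=Ce^{\eta v_0t}e^{2\eta vs}$.

Let $B_r$ be the partial expectation of $B'$ over all sites at distance greater than $r$ from $y$. For $r>vt$, the assumption, \eqref{apriori} and \eqref{local} give
\[
\|B_r-B_{r-1}\|\leq2\sum_{|z-y|=r}\cC_t(z,y)\leq Cr^{d-1}\min\{t^{-M_0},e^{v_0t-r}\}.
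\]
Write $B'=B_{\lfloor vt\rfloor}+\sum_{r>vt}(B_r-B_{r-1})$ and apply the second bound in \eqref{local} to each term. We obtain
\[
\|[O,B']\|\leq\alpha e^{-\eta|x-y|}\cdot C\Big((vt)^de^{\eta vt}+\sum_{r>vt}r^{2d-1}e^{\eta r}\min\{t^{-M_0},e^{v_0t-r}\}\Big).
\]
The terms with $r\leq2v_0t$ sum to at most $Ct^{2d-M_0}e^{2\eta v_0t}=C$. The other terms are bounded by $r^{2d-1}e^{-r/4}$. Since $e^{\eta vt}=t^{d+1}$, the factor multiplying $\alpha e^{-\eta|x-y|}$ is at most $e^{2\eta vt}$ for large $t$. This completes the induction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADFS} H. Abdul-Rahman, M. Darras, C. Fischbacher, G. Stolz, \emph{Slow propagation velocities in Schr\"odinger operators with large periodic potential}, arXiv:2401.11508.

\bibitem{AFFL} H. Abdul-Rahman, J. Fillman, C. Fischbacher, W. Liu, \emph{Sharp polynomial velocity decay bounds for multidimensional periodic Schr\"odinger operators}, arXiv:2509.04381.

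\bibitem{AHPS} M. Aizenman, M. Harel, R. Peled, J. Shapiro, \emph{Depinning in integer-restricted Gaussian fields and BKT phases of two-component spin models}, arXiv:2110.09498.

\bibitem{ALSSY} M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, J. Yngvason, \emph{Bose-Einstein quantum phase transition in an optical lattice model}, Phys. Rev. A \textbf{70} (2004), 023612.

\bibitem{AK} J. Asch, A. Knauf, \emph{Motion in periodic potentials}, Nonlinearity \textbf{11} (1998), 175--200.

\bibitem{DLY} D. Damanik, M. Lukic, W. Yessen, \emph{Quantum dynamics of periodic and limit-periodic Jacobi and block Jacobi matrices with applications to some quantum many body problems}, Comm. Math. Phys. \textbf{337} (2015), 1535--1561.

\bibitem{DGHP} W. De Roeck, L. Giacomin, F. Huveneers, O. Pro\'sniak, \emph{Absence of normal heat conduction in strongly disordered interacting quantum chains}, arXiv:2408.04338.

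\bibitem{Doyon} B. Doyon, \emph{Hydrodynamic projections and the emergence of linearised Euler equations in one-dimensional isolated systems}, Comm. Math. Phys. \textbf{391} (2022), 293--356.

\bibitem{EK} A. Elgart, A. Klein, \emph{Many-body localization for the random XXZ spin chain in fixed energy intervals}, arXiv:2602.01441.

\bibitem{FWGF} M. P. A. Fisher, P. B. Weichman, G. Grinstein, D. S. Fisher, \emph{Boson localization and the superfluid-insulator transition}, Phys. Rev. B \textbf{40} (1989), 546--570.

\bibitem{FS} J. Fr\"ohlich, T. Spencer, \emph{The Kosterlitz-Thouless transition in two-dimensional abelian spin systems and the Coulomb gas}, Comm. Math. Phys. \textbf{81} (1981), 527--602.

\bibitem{GSe} C. Garban, A. Sep\'ulveda, \emph{Statistical reconstruction of the GFF and KT transition}, J. Eur. Math. Soc. \textbf{26} (2024), 639--694.

\bibitem{GS} T. Giamarchi, H. J. Schulz, \emph{Anderson localization and interactions in one-dimensional metals}, Phys. Rev. B \textbf{37} (1988), 325--340.

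\bibitem{Gin} J. Ginibre, \emph{General formulation of Griffiths' inequalities}, Comm. Math. Phys. \textbf{16} (1970), 310--328.

\bibitem{HSS} E. Hamza, R. Sims, G. Stolz, \emph{Dynamical localization in disordered quantum spin systems}, Comm. Math. Phys. \textbf{315} (2012), 215--239.

\bibitem{KP} V. Kharash, R. Peled, \emph{The Fr\"ohlich-Spencer proof of the Berezinskii-Kosterlitz-Thouless transition}, arXiv:1711.04720.

\bibitem{KMSY} M. K\"onenberg, T. Moser, R. Seiringer, J. Yngvason, \emph{Superfluid behavior of a Bose-Einstein condensate in a random potential}, New J. Phys. \textbf{17} (2015), 013022.

\bibitem{LR} E. H. Lieb, D. W. Robinson, \emph{The finite group velocity of quantum spin systems}, Comm. Math. Phys. \textbf{28} (1972), 251--257.

\bibitem{MLL} B. T. McDonough, M. Lemm, A. Lucas, \emph{Non-perturbatively slow spread of quantum correlations in non-resonant systems}, arXiv:2510.11831.

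\bibitem{NRSS} B. Nachtergaele, H. Raz, B. Schlein, R. Sims, \emph{Lieb-Robinson bounds for harmonic and anharmonic lattice systems}, Comm. Math. Phys. \textbf{286} (2009), 1073--1098.

\bibitem{NSW} B. Nachtergaele, V. B. Scholz, R. F. Werner, \emph{Local approximation of observables and commutator bounds}, Oper. Theory Adv. Appl. \textbf{227} (2013), 143--149.

\bibitem{NSY} B. Nachtergaele, R. Sims, A. Young, \emph{Quasi-locality bounds for quantum lattice systems. I}, J. Math. Phys. \textbf{60} (2019), 061101.

\bibitem{RSD} O. Regev, N. Stephens-Davidowitz, \emph{An inequality for Gaussians on lattices}, SIAM J. Discrete Math. \textbf{31} (2017), 749--757.

\bibitem{SWZ} D. J. Scalapino, S. R. White, S. Zhang, \emph{Insulator, metal, or superconductor: the criteria}, Phys. Rev. B \textbf{47} (1993), 7995--8007.

\bibitem{Sun} Y. Sun, \emph{Slow information spreading in quasi-periodic quantum spin chains}, arXiv:2611.34827.

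\bibitem{Wells} D. R. Wells, \emph{Some moment inequalities and a result on multivariable unimodality}, Ph.D. thesis, Indiana University, 1977.

\bibitem{WPS} J. Wojtkiewicz, W. Pusz, P. Stachura, \emph{Operator reflection positivity inequalities and their applications to interacting quantum rotors}, Rep. Math. Phys. \textbf{77} (2016), 183--209.

\end{thebibliography}

\end{document}
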